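\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{\mathscr{H}^+}
\newcommand{\CT}{\mathscr{C}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\emb}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\title{A duality approach to Lebesgue decomposition\\ in spaces of Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
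A theorem of Bal, Martin and Naderi states that a measure $\mu$ on the unit circle is absolutely continuous with respect to another, $\la$, exactly when their common Cauchy transforms are dense in the Hilbert space of $\mu$-Cauchy transforms. We show that this is false as stated, and give a short proof of the exact result. The closure of the common Cauchy transforms is the space belonging to the absolutely continuous part of $\mu$, taken with respect to $\la$ or to $\la$ plus Lebesgue measure according to an explicit rule. The proof needs one orthogonal complement and the F.\ and M.\ Riesz theorem. It establishes the original theorem for every pair of measures for which it is true, and yields the associated decompositions of kernel spaces and quadratic forms.
\end{abstract}

In this paper a \emph{measure} is a finite, positive Borel measure on the unit circle, $\partial\D$, unless it is called complex, and $m$ is normalized Lebesgue measure. Inner products are conjugate linear in the first argument. Let $H^2(\mu)$ be the closure of the polynomials, $\C[\zeta]$, in $L^2(\mu)$. The Cauchy transform of $h\in L^2(\mu)$ is
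\begin{equation}\label{CT}
(\CT_\mu h)(z):=\int\frac{h(\zeta)}{1-z\ov\zeta}\,\mu(d\zeta)=\sum_{n\ge0}\ip{\zeta^n}{h}_\mu\,z^n;\qquad z\in\D.
\end{equation}
It depends only on the projection of $h$ onto $H^2(\mu)$, and it determines that projection. We give $\Hp(\mu):=\CT_\mu H^2(\mu)$ the norm that makes $\CT_\mu:H^2(\mu)\to\Hp(\mu)$ unitary. This is a reproducing kernel Hilbert space (RKHS), with kernel
$$k^\mu(z,w)=\ip{k_z}{k_w}_\mu;\qquad k_z(\zeta):=(1-\ov z\zeta)^{-1}.$$
Let $Z^\mu$ be multiplication by $\zeta$ on $H^2(\mu)$, and $V_\mu:=\CT_\mu Z^\mu\CT_\mu^*$. A measure is \emph{extreme} if $H^2(\mu)=L^2(\mu)$.

Bal, Martin and Naderi \cite{BMN} compare two measures through the intersection space
$$\Int(\mu,\la):=\Hp(\mu)\cap\Hp(\la),$$
and write $\mu\ll_{RK}\la$ when it is dense in $\Hp(\mu)$. Their central result, \cite[Theorem 6]{BMN}, is the assertion
\begin{equation}\label{claim}
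\mu\ll\la\quad\Longleftrightarrow\quad\mu\ll_{RK}\la
\end{equation}
for all pairs of measures. \emph{It cannot be proved in this generality, because it is false.} Example \ref{counter} shows in a few lines that it fails when $\mu=m$ and $\la$ is Lebesgue measure on a half-circle. We prove instead a statement that holds for all pairs and decides exactly when (\ref{claim}) is true.

\subsection*{Outline}

Sections \ref{s-back} and \ref{s-CT} contain the background and three short lemmas. The main theorem is proved in Section \ref{s-ac}. To state it, put
\begin{equation}\label{sharp}
\la^\sharp:=\begin{cases}\la+m&\text{if $\mu+\la$ is non-extreme and $\la\not\perp m$,}\\ \la&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm*}[Theorem \ref{main}]
If $\mu=\alpha+\beta$, with $\alpha\ll\la^\sharp$ and $\beta\perp\la^\sharp$, then $\Hp(\mu)=\Hp(\alpha)\oplus\Hp(\beta)$, and $\Hp(\alpha)$ is the closure of $\Int(\mu,\la)$ in $\Hp(\mu)$. In particular, $\mu\ll_{RK}\la$ if and only if $\mu\ll\la^\sharp$.
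\end{thm*}

Call the pair $(\mu,\la)$ \emph{exceptional} if $\mu+\la$ is non-extreme and neither $\la\perp m$ nor $m\ll\la$. By Corollary \ref{exact}, the equivalence (\ref{claim}) fails precisely for the exceptional pairs with $\mu\ll\la+m$.

The other theorems announced in the introduction of \cite{BMN} are treated as follows. The domination theorem, the Radon--Nikodym formula for $\mu\ll\la$, and the Lebesgue decomposition for a $V_\mu$-invariant intersection space are proved at full strength in Theorem \ref{dom}, Proposition \ref{RN} and Corollary \ref{invLD}. So is the decomposition of $\Hp(\mu)$ by quadratic forms, in Theorem \ref{forms}, which also identifies the forms explicitly. Two assertions that accompany the last result in \cite{BMN} need correction; see Remark \ref{rest}. Finally, Theorem \ref{all} gives a replacement for (\ref{claim}) that characterizes $\mu\ll\la$ for every pair:

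\begin{thm*}[Theorem \ref{all}]
$\mu\ll\la$ if and only if $\ga\ll_{RK}\la$ for every measure $\ga$ with $\Hp(\ga)\subseteq\Hp(\mu)$.
\end{thm*}

The argument for (\ref{claim}) in \cite{BMN} passes through unbounded multipliers, Kato's representation theorem, Simon's decomposition of forms and a resolvent formula. The proof of Theorem \ref{main} uses none of these, and no result of \cite{BMN}. Its one function-theoretic ingredient is the F.\ and M.\ Riesz theorem, whose short proof is included in Appendix \ref{s-app}. We do use the classical Lebesgue--Radon--Nikodym theorem, and claim no new proof of it.

\begin{remark}
The closest earlier results concern $\la=m$. Yafaev \cite[Theorem 1.3]{Yaf} proved that the Toeplitz form of $\mu$ is closeable in $H^2(m)$ if and only if $\mu\ll m$. He did so by computing an adjoint and applying the F.\ and M.\ Riesz theorem, and our proof has the same two ingredients. The reproducing kernel formulation for $\la=m$ is due to Jury and Martin \cite{JM}. Naderi \cite{Nad} extends it to other non-commutative measures, and also asserts (\ref{claim}) without restriction. We know of no earlier source for the rule (\ref{sharp}) or for the failure of (\ref{claim}). All statements and numbers quoted from \cite{BMN} refer to the arXiv text.
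\end{remark}

\section{Background}\label{s-back}

\subsection{Analytic measures on the circle}

We write $\mu|_F:=\chi_F\mu$ for a Borel set $F$. The Lebesgue decomposition of $\mu$ with respect to $\la$ is denoted by $\mu=\mu_{ac}+\mu_s$. Its two parts are the restrictions of $\mu$ to $S^c$ and to $S$, for a suitable $\la$-null set $S$.

Call a complex measure $\sigma$ \emph{analytic} if $\int\zeta^n\,d\sigma=0$ for all $n\ge0$. The following is \cite[Theorems 17.13 and 17.18]{Rudin}; see also Appendix \ref{s-app}.

\begin{thm*}[F.\ and M.\ Riesz]
If $\sigma\ne0$ is analytic, then $|\sigma|$ and $m$ have the same null sets.
\end{thm*}

\begin{lemma}\label{riesz}
Let $\nu$ be non-extreme.
\begin{enumerate}
\item[(i)] $m\ll\nu$.
\item[(ii)] If $m(F)$ is $0$ or $1$, then $\chi_F\in H^2(\nu)$.
\item[(iii)] If $f\in H^2(\nu)$ vanishes on a set of positive Lebesgue measure, then $f=0$ $m$-a.e.
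\end{enumerate}
\end{lemma}
\begin{proof}
For each non-zero $x\in L^2(\nu)\ominus H^2(\nu)$, the measure $\sigma:=\ov x\nu$ is analytic and non-zero, so $|\sigma|$ has the same null sets as $m$. Such an $x$ exists, which gives (i). In (ii), $\ip{x}{\chi_F}_\nu=\sigma(F)$ equals $0$ or $\sigma(\partial\D)$, and the latter is also $0$. Since $x$ was arbitrary, $\chi_F\in H^2(\nu)$. In (iii), $f\sigma$ is analytic because $\zeta^nf\in H^2(\nu)$ for $n\ge0$. Its variation vanishes on a set of positive Lebesgue measure, so $f\sigma=0$. Hence $f=0$ $m$-a.e.
\end{proof}

By Szeg\H{o}'s theorem \cite[Chapter 4]{Hoff}, $\nu$ is extreme if and only if $\log\frac{d\nu}{dm}\notin L^1(m)$. Thus our use of the word agrees with \cite{BMN}. This criterion is needed only in Example \ref{noninv}.

\subsection{Kernels and quadratic forms}

Let $\cH(k)$ be the RKHS with kernel $k$, and write $k\le K$ if $K-k$ is a positive kernel. We recall two facts from \cite[Part I]{Aron}. First, $k\le t^2K$ if and only if $\cH(k)\subseteq\cH(K)$ with an embedding of norm at most $t$; every inclusion of RKHS is bounded, by the closed graph theorem. Second, $\cH(k+K)=\cH(k)+\cH(K)$. The adjoints of the two embeddings into $\cH(k+K)$ send kernel vectors to kernel vectors, so $\emb_1\emb_1^*+\emb_2\emb_2^*=I$. That is, the summands are complementary in the sense of de Branges and Rovnyak.

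A \emph{form} will be a positive semi-definite sesquilinear form $\fq$ on the disk algebra $A(\D)$, and $\fq[a]:=\fq(a,a)$. It is \emph{closeable} in $H^2(\la)$ if
$$\|a_n\|_\la\to0\ \text{ and }\ \fq[a_n-a_j]\to0\quad\Longrightarrow\quad\fq[a_n]\to0,$$
and \emph{singular} if it dominates no non-zero closeable form. In the \emph{Simon--Lebesgue decomposition} $\fq=\fq_{ac}+\fq_s$ of \cite{Simon}, $\fq_{ac}$ is the largest closeable form below $\fq$. We will exhibit this form directly, so its existence need not be assumed. Let $\Hp(\fq)$ be the RKHS with kernel $\fq(k_z,k_w)$. For the form $\fq_\mu(a,b):=\int\ov ab\,d\mu$ of a measure, this is $\Hp(\mu)$.

\section{Cauchy transforms and duality}\label{s-CT}

We regard $H^2(\mu|_F)$ as a subspace of $L^2(\mu)$, extending its elements by zero.

\begin{lemma}\label{split}
If $\chi_F\in H^2(\mu)$, then $\chi_FH^2(\mu)=H^2(\mu|_F)$ is a subspace of $H^2(\mu)$, and
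$$\Hp(\mu)=\Hp(\mu|_F)\oplus\Hp(\mu|_{F^c}),$$
with both summands isometrically contained.
\end{lemma}
\begin{proof}
Since $\chi_F\C[\zeta]\subseteq H^2(\mu)$, multiplication by $\chi_F$ is an orthogonal projection on $H^2(\mu)$. Its range is the closure of $\chi_F\C[\zeta]$, which is $H^2(\mu|_F)$, and there $\CT_\mu$ agrees with $\CT_{\mu|_F}$. The same holds for $\chi_{F^c}=1-\chi_F$.
\end{proof}

From now on, $\nu:=\mu+\la$, and
$$G:=\{(f,f)\mid f\in H^2(\nu)\}\subseteq H^2(\la)\oplus H^2(\mu),\qquad N:=\{f\in H^2(\nu)\mid f=0\ \ \la\text{-a.e.}\}.$$
The map $f\mapsto(f,f)$ is isometric, so $G$ is closed. The next lemma is an instance of the standard duality between sums and intersections of RKHS, which underlies Aronszajn's sum theorem and is recalled in \cite[Section 1.2]{BMN}.

\begin{lemma}\label{dual}
We have $G^\perp=\{(-h,g)\in H^2(\la)\oplus H^2(\mu)\mid\CT_\mu g=\CT_\la h\}$, and the orthogonal complement of $\Int(\mu,\la)$ in $\Hp(\mu)$ is $\CT_\mu N$.
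\end{lemma}
\begin{proof}
The vectors $(\zeta^n,\zeta^n)$, $n\ge0$, span a dense subspace of $G$. By (\ref{CT}), their inner products with $(-h,g)$ are the Taylor coefficients of $\CT_\mu g-\CT_\la h$. This identifies $G^\perp$. Consequently, for $y\in H^2(\mu)$,
$$\CT_\mu y\perp\Int(\mu,\la)\quad\Longleftrightarrow\quad(0,y)\perp G^\perp\quad\Longleftrightarrow\quad(0,y)\in G.$$
The last condition says that $y$ agrees $\mu$-a.e.\ with an element of $N$.
\end{proof}

\section{Domination and absolute continuity}\label{s-ac}

The domination theorem, which appears in \cite{JM} and as \cite[Theorem 3]{BMN}, follows from the classical inversion of the Poisson integral.

\begin{thm}\label{dom}
For $t>0$, $\mu\le t^2\la$ if and only if $k^\mu\le t^2k^\la$.
\end{thm}
\begin{proof}
Put $\sigma:=t^2\la-\mu$ and $K:=t^2k^\la-k^\mu$, so that $K(z,w)=\int\ov{k_z}k_w\,d\sigma$. If $\sigma\ge0$, then $K$ is a positive kernel. Conversely, if $K$ is positive, then the Poisson integral $P[\sigma](z)=(1-|z|^2)K(z,z)$ is non-negative. The measures $P[\sigma](r\,\cdot)\,m$ converge weak-$*$ to $\sigma$ as $r\uparrow1$, so $\sigma\ge0$.
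\end{proof}

The passage from domination to absolute continuity meets the following obstacle. The measures are taken from \cite[Example 2]{BMN}, where the opposite conclusion is drawn from (\ref{claim}).

\begin{eg}[Failure of (\ref{claim})]\label{counter}
Let $m_+:=m|_{\Gamma_+}$, where $\Gamma_+$ is the upper half-circle. For every polynomial $p$, the function $\CT_{m_+}p=\CT_m(\chi_{\Gamma_+}p)$ lies in $\Int(m,m_+)$. Suppose that $f\in H^2(m)$ and that $\CT_mf$ is orthogonal to all these functions. Then $\int_{\Gamma_+}\ov fp\,dm=0$ for every $p$. Letting $p\to f$ gives $f=0$ a.e.\ on $\Gamma_+$, so $f=0$ by Lemma \ref{riesz}(iii). Thus $m\ll_{RK}m_+$, although $m\not\ll m_+$.
\end{eg}

\begin{thm}\label{main}
Let $\mu,\la$ be any measures, define $\la^\sharp$ by (\ref{sharp}), and write $\mu=\alpha+\beta$ with $\alpha\ll\la^\sharp$ and $\beta\perp\la^\sharp$. Then
$$\Hp(\mu)=\Hp(\alpha)\oplus\Hp(\beta),\qquad\ov{\Int(\mu,\la)}=\Hp(\alpha),\qquad\Hp(\beta)\cap\Hp(\la)=\{0\},$$
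where the closure is taken in $\Hp(\mu)$. In particular, $\mu\ll_{RK}\la$ if and only if $\mu\ll\la^\sharp$, and $\Int(\mu,\la)=\{0\}$ if and only if $\mu\perp\la^\sharp$.
\end{thm}
\begin{proof}
Choose a Borel set $F$ with $\la^\sharp(F)=0$ and $\alpha=\mu|_{F^c}$. Then $\nu|_F=\mu|_F=\beta$ and $\nu|_{F^c}\ll\la^\sharp$. We claim that
\begin{center}
(a) $\chi_F\in H^2(\nu)$,\qquad and\qquad (b) every $f\in N$ vanishes $\la^\sharp$-a.e.
\end{center}
If $\nu$ is extreme, both claims are trivial. Let $\nu$ be non-extreme, and apply Lemma \ref{riesz}.
\begin{itemize}
\item If $\la\perp m$, then $\la^\sharp=\la$ and (b) is trivial. By (i), $m|_{F^c}\ll\nu|_{F^c}\ll\la$. Hence $m(F^c)=0$, and (ii) gives (a).
\item If $\la\not\perp m$, then $\la^\sharp=\la+m$. Hence $m(F)=0$, and (ii) gives (a). The zero set of any $f\in N$ carries $\la$, so it has positive Lebesgue measure, and (iii) gives (b).
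\end{itemize}
By (b), each $f\in N$ vanishes $\nu$-a.e.\ off $F$, so $N\subseteq\chi_FH^2(\nu)$. The reverse inclusion follows from (a) and $\la(F)=0$. Thus $N=H^2(\beta)$, by Lemma \ref{split} applied to $\nu$.

Since $\mu\le\nu$, (a) also gives $\chi_F\in H^2(\mu)$, and therefore $\Hp(\mu)=\Hp(\alpha)\oplus\Hp(\beta)$. By Lemma \ref{dual}, $\Hp(\beta)$ is the orthogonal complement of $\Int(\mu,\la)$. So the closure of $\Int(\mu,\la)$ is $\Hp(\alpha)$. Finally, $\Hp(\beta)\cap\Hp(\la)$ is both contained in and orthogonal to $\Int(\mu,\la)$.
\end{proof}

The symbols $\alpha$, $\beta$ and $F$ keep this meaning below.

\begin{cor}\label{exact}
We have $\alpha=\mu_{ac}$ if and only if $(\mu,\la)$ is not exceptional. The implication $\mu\ll\la\Rightarrow\mu\ll_{RK}\la$ always holds, and its converse fails exactly when $(\mu,\la)$ is exceptional and $\mu\ll\la+m$.

In particular, (\ref{claim}) holds if $\la$ is non-extreme or $\mu+\la$ is extreme. For a given $\la$, it holds for all $\mu$ if and only if $m\ll\la$ or $m\perp\la$.
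\end{cor}
\begin{proof}
If the pair is not exceptional, then $\la$ and $\la^\sharp$ have the same null sets, so $\alpha=\mu_{ac}$ and (\ref{claim}) holds. If it is exceptional, choose $A$ with $\la(A)=0<m(A)$. Since $m(F)=0$ and $m\ll\nu$, we have $\alpha(A)=\nu(A\setminus F)>0$. Hence $\alpha\not\ll\la$ and $\mu\not\ll\la$, whereas $\mu\ll_{RK}\la$ if and only if $\mu\ll\la+m$.

A non-extreme $\la$ satisfies $m\ll\la$, by Lemma \ref{riesz}(i). If neither $m\ll\la$ nor $m\perp\la$, take $\mu=m$. The measure $m+\la$ is non-extreme, because $\ov\zeta$ is at distance at least $1$ from $\C[\zeta]$ in $L^2(m+\la)$. So this pair is exceptional and violates (\ref{claim}).
\end{proof}

\begin{remark}
The proof of \cite[Theorem 6]{BMN} takes the natural contraction $L^2(\nu)\to L^2(\la)$ to be injective. That is equivalent to the desired conclusion, $\mu\ll\la$. By Lemma \ref{dual}, the hypothesis $\mu\ll_{RK}\la$ gives injectivity only on $H^2(\nu)$. The separate argument for extreme $\la$, \cite[Proposition 3]{BMN}, needs a form domain to be invariant under multiplication by $\ov\zeta$, but only invariance under $\zeta$ is available.
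\end{remark}

The operator-theoretic part of \cite[Theorem 6]{BMN} can be read off from $G$. A self-adjoint $T\ge0$ in $H^2(\la)$ is called \emph{$Z^\la$-Toeplitz} if $\Dom\sqrt T$ is $Z^\la$-invariant and $\|\sqrt TZ^\la x\|=\|\sqrt Tx\|$ on this domain.

\begin{prop}\label{RN}
Suppose that $\mu\ll_{RK}\la$, as is the case if $\mu\ll\la$. The embedding $\emb:\Int(\mu,\la)\subseteq\Hp(\mu)\to\Hp(\la)$ is closed, and $E:=\CT_\mu^*\emb^*\CT_\la$ has graph $G$. Consequently, $Ea=a$ for $a\in A(\D)$, and both $\C[\zeta]$ and the span of the $k_z$ are cores for $E$. The domain of $E$ is $Z^\la$-invariant, $T:=E^*E$ is $Z^\la$-Toeplitz, and
$$\ip{\sqrt Ta}{\sqrt Tb}_\la=\int\ov ab\,d\mu;\qquad a,b\in A(\D).$$
If $\mu\ll\la$, the right side is $\int\ov ab\,\frac{d\mu}{d\la}\,d\la$. That is, $T$ is the compression to $H^2(\la)$, in the form sense, of multiplication by $\frac{d\mu}{d\la}$.
\end{prop}
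\begin{proof}
By Lemma \ref{dual}, the graph of $\CT_\la^*\emb\CT_\mu$ is the closed space $\{(g,h)\mid(-h,g)\in G^\perp\}$. The graph of its adjoint, $E$, is therefore $G^{\perp\perp}=G$. Any uniformly dense subspace of $A(\D)$ is dense in $H^2(\nu)$, and so is a core. Since $G$ is invariant under $Z^\la\oplus Z^\mu$, the domain of $E$ is $Z^\la$-invariant and $EZ^\la=Z^\mu E$ on it. The rest follows from $\Dom\sqrt T=\Dom E$ and $\ip{\sqrt Tx}{\sqrt Ty}_\la=\ip{Ex}{Ey}_\mu$.
\end{proof}

\section{Lebesgue decomposition via intersection spaces}

By Theorem \ref{main}, the closure of $\Int(\mu,\la)$ always reduces $V_\mu$. The intersection space itself need not be invariant. We now determine when it is, completing the partial criteria of \cite[Lemma 9 and Proposition 4]{BMN}.

\begin{prop}\label{inv}
$\Int(\mu,\la)$ is $V_\mu$-invariant if and only if $\la$ is non-extreme, or $\mu+\la$ is extreme, or $\la\perp m$.
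\end{prop}
\begin{proof}
By (\ref{CT}), $\Hp(\la)$ contains the non-zero constants if and only if $\zeta H^2(\la)\ne H^2(\la)$, that is, if and only if $\la$ is non-extreme.

Let $(-h,g)\in G^\perp$. The measure $\sigma:=\ov g\mu-\ov h\la$ is then analytic, and by (\ref{CT}) the difference $\CT_\mu(\zeta g)-\CT_\la(\zeta h)$ is the constant
$$c:=\ip{\ov\zeta}{g}_\mu-\ip{\ov\zeta}{h}_\la=\ov{\textstyle\int\ov\zeta\,d\sigma}.$$
So invariance means that all these constants belong to $\Hp(\la)$. This is automatic if $\la$ is non-extreme. If $\nu$ is extreme, then $(\ov\zeta,\ov\zeta)\in G$ and $c=0$. If $\la\perp m$, then $g\in H^2(\alpha)$ with $\alpha\ll\la$, by Theorem \ref{main}. Thus $\sigma$ is singular with respect to $m$, so $\sigma=0$ by the F.\ and M.\ Riesz theorem, and again $c=0$.

Conversely, assume invariance, with $\la$ extreme and $\nu$ non-extreme. Then $c$ is always $0$, so $G^\perp$ is invariant under multiplication by $\zeta$. By iteration, every Fourier coefficient of $\sigma$ vanishes. Hence $g\mu=h\la$ for all $(-h,g)\in G^\perp$.

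Take a non-zero $x\in L^2(\nu)\ominus H^2(\nu)$. Let $g$ be the projection of $x$, in $L^2(\mu)$, onto $H^2(\mu)$, and let $h:=-x\in L^2(\la)=H^2(\la)$. Then $\CT_\mu g-\CT_\la h=\CT_\nu x=0$, so $g\mu=-x\la$. Integrating $\ov x$ against both sides gives $\|g\|_\mu^2=-\|x\|_\la^2$. Thus $x=0$ $\la$-a.e. But $x\ne0$ $m$-a.e., since $\ov x\nu$ is analytic and non-zero. Therefore $\la\perp m$.
\end{proof}

\begin{cor}[{\cite[Theorem 8]{BMN}}]\label{invLD}
If $\Int(\mu,\la)$ is $V_\mu$-invariant, then
$$\Hp(\mu)=\Hp(\mu_{ac})\oplus\Hp(\mu_s),\qquad\ov{\Int(\mu,\la)}=\Hp(\mu_{ac}),\qquad\Hp(\mu_s)\cap\Hp(\la)=\{0\}.$$
\end{cor}
\begin{proof}
By Proposition \ref{inv} and Lemma \ref{riesz}(i), the pair is not exceptional. Apply Corollary \ref{exact} and Theorem \ref{main}.
\end{proof}

\subsection{Decomposition of Toeplitz forms}

\begin{thm}\label{forms}
The Simon--Lebesgue decomposition of $\fq_\mu$ in $H^2(\la)$ is given by $\fq_{ac}=\fq_\alpha$ and $\fq_s=\fq_\beta$. Hence
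$$\Hp(\mu)=\Hp(\fq_{ac})\oplus\Hp(\fq_s),\qquad\Hp(\fq_{ac})=\ov{\Int(\mu,\la)}.$$
If $\emb:\Int(\mu,\la)\subseteq\Hp(\fq_{ac})\to\Hp(\la)$ is the embedding, then the closure of $\fq_{ac}$ is the form of the $Z^\la$-Toeplitz operator $\CT_\la^*\emb\emb^*\CT_\la$. Moreover, $\fq_{ac}=\fq_{\mu_{ac}}$ and $\fq_s=\fq_{\mu_s}$ if and only if $(\mu,\la)$ is not exceptional.
\end{thm}
\begin{proof}
By Theorem \ref{main}, $\Int(\alpha,\la)=\Int(\mu,\la)$ is dense in $\Hp(\alpha)$. Proposition \ref{RN}, applied to $(\alpha,\la)$, shows that $\fq_\alpha$ is closeable and identifies its closure as stated.

Let $\fq\le\fq_\mu$ be closeable and let $a\in A(\D)$. Since $\chi_F\in H^2(\nu)$, there are polynomials $p_n\to\chi_Fa$ in $L^2(\nu)$. Then $\|p_n\|_\la\to0$ and $\fq[p_n-p_j]\le\|p_n-p_j\|_\mu^2\to0$, so $\fq[p_n]\to0$. Therefore
$$\fq[a]=\lim\fq[a-p_n]\le\lim\|a-p_n\|_\mu^2=\fq_\alpha[a],$$
and $\fq_\alpha$ is maximal. If also $\fq\le\fq_\beta$, the same sequence gives $\fq[a]\le\lim\|a-p_n\|_\beta^2=0$, so $\fq_\beta$ is singular. The remaining assertions follow from Theorem \ref{main} and Corollary \ref{exact}, since the form of a measure determines its Fourier coefficients.
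\end{proof}

\begin{remark}\label{rest}
The last theorem in the introduction of \cite{BMN} makes three further assertions.
\begin{enumerate}
\item[(i)] It says that $\Hp(\mu)=\Hp(\mu_{ac})+\Hp(\mu_s)$ is a decomposition into complementary spaces. This is true for all pairs, since $k^\mu=k^{\mu_{ac}}+k^{\mu_s}$. Also $\mu_{ac}\le\alpha$, so $\Hp(\mu_{ac})$ is contractively contained in $\Hp(\fq_{ac})$.
\item[(ii)] It describes $\Hp(\mu_{ac})$ as the largest RKHS, contractively contained in $\Hp(\fq_{ac})$, whose closed embedding into $\Hp(\la)$ makes $\emb\emb^*$ Toeplitz for $V_\la$. By Theorem \ref{forms}, the largest such space is $\Hp(\fq_{ac})$ itself. So this holds exactly for the non-exceptional pairs.
\item[(iii)] It says that the decompositions of $\mu$ and $\fq_\mu$ agree if and only if $\Int(\mu,\la)$ is $V_\mu$-invariant. Invariance is sufficient, because it excludes exceptional pairs. The next example shows that it is not necessary.
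\end{enumerate}
\end{remark}

\begin{eg}\label{noninv}
Let $\mu=m$ and $\la=e^{-1/|1-\zeta|}\,m$. Since $m\ll\la$, the pair is not exceptional and the two decompositions agree. However, $\la$ is extreme by Szeg\H{o}'s theorem, $\mu+\la$ is non-extreme, and $\la\not\perp m$. By Proposition \ref{inv}, $\Int(\mu,\la)$ is not $V_\mu$-invariant.
\end{eg}

\subsection{Criteria for arbitrary pairs of measures}

Containment and intersection of spaces of Cauchy transforms do detect absolute continuity and singularity for every pair, provided that smaller measures are tested as well.

\begin{thm}\label{all}
For any measures $\mu,\la$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu\ll\la$;
\item[(ii)] $\ga\ll_{RK}\la$ for every measure $\ga$ with $\Hp(\ga)\subseteq\Hp(\mu)$;
\item[(iii)] $\Int(\ga,\la)\ne\{0\}$ for every measure $\ga\ne0$ with $\Hp(\ga)\subseteq\Hp(\mu)$.
\end{enumerate}
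Moreover, $\mu\perp\la$ if and only if $\Int(\mu,\la)$ contains $\Hp(\ga)$ for no measure $\ga\ne0$.
\end{thm}
\begin{proof}
By Theorem \ref{dom}, $\Hp(\ga)\subseteq\Hp(\mu)$ if and only if $\ga\le t^2\mu$ for some $t>0$. This proves the last assertion, since two measures are mutually singular exactly when they have no common non-zero minorant. With Corollary \ref{exact} it also proves (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

Suppose that (i) fails, so that $\la(A)=0<\mu(A)$ for some $A$. Split $A$ into two sets $A_1,A_2$ of equal Lebesgue measure, labelled so that $\ga:=\mu|_{A_1}\ne0$. If $m(A)=0$, then $\ga\perp\la+m$. If $m(A)>0$, then $\ga\perp\la$, and $\ga+\la$ is extreme by Lemma \ref{riesz}(i), because it vanishes on $A_2$. In either case Theorem \ref{main} gives $\Int(\ga,\la)=\{0\}$, so (iii) fails.
\end{proof}

Two intersection spaces suffice to recover the Lebesgue decomposition itself.

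\begin{cor}
Let $\mu_\pm$ and $\la_\pm$ be the restrictions of $\mu$ and $\la$ to $\Gamma_+$ and to $\Gamma_-:=\partial\D\setminus\Gamma_+$. Let $K^\pm$ be the reproducing kernel of the closure of $\Int(\mu_\pm,\la_\pm)$ in $\Hp(\mu_\pm)$. Then $k^{\mu_{ac}}=K^++K^-$.
\end{cor}
\begin{proof}
The measures $\mu_\pm+\la_\pm$ are extreme, by Lemma \ref{riesz}(i). By Theorem \ref{main}, $K^\pm$ is the kernel of the absolutely continuous part of $\mu_\pm$ with respect to $\la_\pm$, and this part is $\mu_{ac}|_{\Gamma_\pm}$.
\end{proof}

\appendix
\section{The F.\ and M.\ Riesz theorem}\label{s-app}

For completeness, here is the Hilbert space proof that goes back to Helson and Lowdenslager \cite{HL}.

\begin{proof}
Let $\sigma\ne0$ be analytic, and write $\sigma=\ov x\rho$ with $\rho:=|\sigma|$ and $|x|=1$. Then $x\perp H^2(\rho)$, so $H^2(\rho)\ne L^2(\rho)$, and hence $\zeta H^2(\rho)\ne H^2(\rho)$. Since $H^2(\rho)=\C1+\zeta H^2(\rho)$, there is a unit vector $u$ with $H^2(\rho)=\C u\oplus\zeta H^2(\rho)$. As $u\perp\zeta^nu$ for $n\ge1$, comparison of Fourier coefficients gives $|u|^2\rho=m$. Thus $m\ll\rho$, and $\rho|_B\ll m$ for $B:=\{u\ne0\}$. It remains to show that $\rho(B^c)=0$.

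Iterating the splitting of $H^2(\rho)$ gives
$$H^2(\rho)=\Big(\bigoplus_{n\ge0}\C\zeta^nu\Big)\oplus R,\qquad R:=\bigcap_{n\ge0}\zeta^nH^2(\rho)=\zeta R.$$
Write $1=f+r$ accordingly, so that $f$ vanishes off $B$. For every $n\in\Z$, the function $\zeta^nr$ lies in $R$, and so is orthogonal to both $u$ and $x$. The measures $\ov ur\rho$ and $\ov xr\rho$ are therefore zero. The first fact shows that $r$ vanishes on $B$, so $r=\chi_{B^c}$. The second then gives $\rho(B^c)=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aron} N.~Aronszajn. Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.}, 68:337--404, 1950.

\bibitem{BMN} J.~Bal, R.~T.~W.~Martin, and F.~Naderi. A reproducing kernel approach to Lebesgue decomposition. arXiv:2312.01961, 2023. Published online in \emph{Canad. J. Math.}, 2024.

\bibitem{HL} H.~Helson and D.~Lowdenslager. Prediction theory and Fourier series in several variables. \emph{Acta Math.}, 99:165--202, 1958.

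\bibitem{Hoff} K.~Hoffman. \emph{Banach Spaces of Analytic Functions}. Prentice-Hall, 1962.

\bibitem{JM} M.~T.~Jury and R.~T.~W.~Martin. Lebesgue decomposition of non-commutative measures. arXiv:1910.09965, 2019.

\bibitem{Nad} F.~Naderi. Non-commutative Lebesgue decomposition of non-commutative measures. arXiv:2402.09411, 2024.

\bibitem{Rudin} W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\bibitem{Simon} B.~Simon. A canonical decomposition for quadratic forms with applications to monotone convergence theorems. \emph{J. Funct. Anal.}, 28:377--385, 1978.

\bibitem{Yaf} D.~R.~Yafaev. On semibounded Toeplitz operators. \emph{J. Operator Theory}, 77:205--216, 2017. arXiv:1603.06229.

\end{thebibliography}

\end{document}
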